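\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\ns}{ns}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\ds}{ds}
\DeclareMathOperator{\diag}{diag}
\newcommand{\T}{^{\rm T}}
\newcommand{\Io}{{\mathbb I}}
\newtheorem{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\title{Closed-form solutions for a detuned three-level system in elliptic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A three-level system driven by Jacobi elliptic functions is known to be solvable when the fields are resonant and an index formed from their amplitudes is an odd integer. Both restrictions are relaxed here. For every positive integer index, one polynomial equation between the two detunings yields a complete orthonormal set of solutions in closed form. Conversely, for all other amplitudes and detunings no non-zero solution can be expressed by quadratures, except possibly when the index is a fraction with denominator 2, 3, 4 or 5.
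\end{abstract}

\section{Introduction}

Closed-form solutions for driven two-level atoms have a long history \cite{AE87}. For three levels they are scarcer. Pulse trains shaped by elliptic functions appear in the work of Hioe and Grobe \cite{HG94}. Naudts and O'Kelly de Galway \cite{NO09} couple level (3) to levels (1) and (2) by resonant fields with envelopes $a\cn(\omega t,k)$ and $x\dn(\omega t,k)$. They obtain three orthonormal solutions when $a^2+k^2x^2=4k^2(\hbar\omega)^2$. Ivanchenko \cite{I04,I11} solves a spin in a field with $\cn$, $\sn$ and $\dn$ components at one particular resonance, with the anisotropy of the spin set to zero.

The most general earlier result known to us belongs to rigid body dynamics. On resonance the Schr\"odinger equation is the Poisson equation of a rotating vector. The amplitudes determine an index $n$, defined in (\ref{index}) below, which equals 1 in \cite{NO09,I11}. Borisov and Tsygvintsev \cite{BT97} found a polynomial first integral for every odd $n$. Fedorov, Maciejewski and Przybylska \cite{FMP13} proved that all solutions are then single-valued, and expressed them in sigma functions for a subfamily of amplitudes. These results rest on an SO(3) symmetry, which is lost as soon as a field is detuned.

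The present work allows two independent detunings, so that the dynamics involves all of SU(3). A third field, between levels (1) and (2), is allowed as well. For every positive integer $n$, odd or even, we solve the problem on an explicit algebraic curve in the plane of the detunings. The resonant cases of \cite{NO09,I11,BT97,FMP13} correspond to the origin of that plane. We also prove that there are no other solvable cases, apart from possible exceptions at a few rational values of $n$ modulo 1.

Section 2 states the results. Section 3 works out the case $n=2$ and applies it to population transfer. A discussion follows in Section 4. The proofs are in the appendices. Appendix A derives the condition on the detunings, Appendix B constructs the solutions, and Appendix C proves the converse.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A hierarchy of special solutions}

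Let $H_0$ be diagonal and write $[X]_t=e^{-itH_0/\hbar}Xe^{itH_0/\hbar}$. In terms of the matrix units $E_{jl}$, put $S_1=\frac12(E_{12}+E_{21})$, $S_4=\frac12(E_{13}+E_{31})$ and $S_7=\frac i2(E_{32}-E_{23})$. The Hamiltonian is
\begin{equation}
H=H_0+\hbar\omega D+a\cn(\omega t,k)[S_4]_t+x\dn(\omega t,k)[S_7]_t+b\sn(\omega t,k)[S_1]_t .
\end{equation}
The matrix $D=\diag(d_1,d_2,0)$ contains the detunings in units of $\omega$. All parameters are real. The model of \cite{NO09} has $D=0$ and $b=0$. Throughout the paper we assume
\[
0<k<1,\qquad a\neq0,\qquad x\neq0 .
\]
As usual $k'=\sqrt{1-k^2}$, and $K,K'$ are the complete elliptic integrals of the first kind with moduli $k,k'$.

Put $u=\omega t$ and $(a,x,b)=2\hbar\omega\,(kp,q,-kr)$. The substitution
\[
\psi(t)=e^{-itH_0/\hbar}\diag(1,-i,1)\,c(\omega t)
\]
turns the Schr\"odinger equation into
\begin{equation}
i\frac{{\rm d}c}{{\rm d}u}=h(u)c,\qquad
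h=\begin{pmatrix} d_1& ikr\sn& kp\cn\\ -ikr\sn& d_2& q\dn\\ kp\cn& q\dn&0\end{pmatrix},
\label{main}
\end{equation}
where $\sn,\cn,\dn$ have the arguments $(u,k)$. The \emph{index} $n$ is defined by
\begin{equation}
n^2=p^2+q^2-r^2,\qquad\mbox{that is,}\qquad
a^2+k^2x^2-b^2=4n^2k^2(\hbar\omega)^2 .
\label{index}
\end{equation}
It is either imaginary or real, and in the latter case we take $n\geq0$.

The solutions are built from the expansion of $h$ at its pole $u=iK'$. At $u=iK'+is$ one has \cite{WW27}
\begin{equation}
ik\sn u=\cs(s,k'),\qquad k\cn u=-\ds(s,k'),\qquad \dn u=-\ns(s,k').
\label{shift}
\end{equation}
The functions $\cs,\ds,\ns$ are odd and have residue 1 at $s=0$. Hence $h=D-V(s)$, with
\begin{equation}
V(s)=\begin{pmatrix}0&-r\cs&p\ds\\ r\cs&0&q\ns\\ p\ds&q\ns&0\end{pmatrix}
=\frac Rs+\sum_{m\geq1}V_ms^{2m-1},\qquad
R=\begin{pmatrix}0&-r&p\\ r&0&q\\ p&q&0\end{pmatrix}.
\end{equation}
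The eigenvalues of $R$ are $n,0,-n$. Let $P=\diag(1,1,-1)$ and
\[
v=(np-qr,\;nq+pr,\;p^2+q^2)\T,\qquad w=(q,-p,-r)\T .
\]
Then $Rv=nv$, $Rw=0$ and $w\T PR=0$.

Now let $n$ be a positive integer. Start from $y_0=v$ and $z_0=w$, and let vectors with a negative label vanish. For $1\leq j\leq n-1$ define $y_j$ and $z_j$ by
\begin{align}
(R+j-n)\,y_j&=Dy_{j-1}-\sum_{m\geq1}V_my_{j-2m},\label{recy}\\
(R+j)\,z_j&=Dz_{j-1}-\sum_{m\geq1}V_mz_{j-2m}.\label{recz}
\end{align}
The matrices on the left are invertible in this range. The condition on the detunings is the vanishing of the real polynomial
\begin{equation}
F_n(d_1,d_2)=w\T P\Big(Dy_{n-1}-\sum_{m\geq1}V_my_{n-2m}\Big).
\label{F}
\end{equation}

Next put $y(s)=\sum_{j<n}y_js^{j-n}$ and $z(s)=\sum_{j<n}z_js^j$. Define real matrices $N^{(l)}$ by
\begin{equation}
\big[y(s)z(-s)\T+z(s)y(-s)\T\big]P=\sum_{l=0}^{n-1}\frac{N^{(l)}}{s^{l+1}}+O(1),
\label{N}
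\end{equation}
and consider the matrix of differential operators
\[
\hat N=\sum_{l=0}^{n-1}\frac{N^{(l)}}{l!}\Big(-i\frac{\rm d}{{\rm d}u}\Big)^l .
\]
For real $u$, let $L(u)$ be the Hermitian matrix with off-diagonal entries
\begin{equation}
L_{12}=ik\,\hat N_{12}\sn,\qquad L_{13}=-k\,\hat N_{13}\cn,\qquad L_{23}=-\hat N_{23}\dn .
\label{Loff}
\end{equation}
Its trace is an arbitrary real constant, and its diagonal is fixed by
\begin{equation}
\begin{aligned}
h_{13}(L_{11}-L_{33})&=d_1L_{13}-iL_{13}'+h_{12}L_{23}-h_{23}L_{12},\\
h_{23}(L_{22}-L_{33})&=d_2L_{23}-iL_{23}'+h_{21}L_{13}-h_{13}L_{21}.
\end{aligned}
\label{Ldiag}
\end{equation}

\begin{theorem}\label{thm1}
All solutions of (\ref{main}) are meromorphic in the complex $u$-plane if and only if $n$ is a positive integer and $F_n(d_1,d_2)=0$.

In that case (\ref{Loff}, \ref{Ldiag}) define a Hermitian solution of $iL'=[h,L]$ whose entries are polynomials of degree at most $n$ in $\sn,\cn,\dn$. Its eigenvalues $\lambda_1,\lambda_2,\lambda_3$ are constant and distinct. With
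\[
\Pi_j(u)=\prod_{l\neq j}\frac{L(u)-\lambda_l}{\lambda_j-\lambda_l},
\]
three orthonormal solutions of (\ref{main}) are
\begin{equation}
c^{(j)}(u)=\frac{e^{-i\phi_j(u)}\,\Pi_j(u)\eta}{\sqrt{\eta^\dagger\Pi_j(u)\eta}},\qquad
\phi_j(u)=\int_0^u\frac{\eta^\dagger(h\Pi_j+\Pi_jh)\eta}{2\,\eta^\dagger\Pi_j\eta}\,{\rm d}u' .
\label{sol}
\end{equation}
Here $\eta$ is any constant vector for which the denominators have no real zero. Almost every $\eta\in\mathbb C^3$ has this property.
\end{theorem}

The $\lambda_j$ can be computed at $u=0$, and the $\phi_j$ are elliptic integrals. The condition $F_n=0$ can be met by real detunings for every $n$.

\begin{proposition}
If $n$ is odd, then $F_n$ vanishes at the origin of the $(d_1,d_2)$-plane and somewhere on every circle centred there. If $b=0$ and $n$ is any positive integer, then $F_n$ has degree $n$ and vanishes somewhere on every sufficiently large circle centred at the origin.
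\end{proposition}

In particular, take $b=0$ and arbitrary amplitudes $a,x$. Every integer $n>\sqrt{a^2+x^2}/2\hbar\omega$ then gives a modulus, $k^2=a^2/(4n^2\hbar^2\omega^2-x^2)$, and an unbounded real curve of detunings on which (\ref{sol}) applies.

For the converse, call a function \emph{expressible by quadratures} (Liouvillian) if it is obtained from $\sn,\cn,\dn$ and constants by finitely many algebraic operations, integrations and exponentiations. The solutions (\ref{sol}) are of this kind.

\begin{theorem}\label{thm2}
Suppose that (\ref{main}) has one non-zero solution whose components are expressible by quadratures. Then either $n$ is a positive integer and $F_n=0$, or $n$ is a rational number with reduced denominator $2$, $3$, $4$ or $5$.
\end{theorem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Depleting the ground state}

In this section $b=0$. For $n=1$ one finds $F_1=pq(d_1-d_2)$. The case solved in \cite{NO09} therefore stays solvable under a common detuning of the two fields. By Theorem \ref{thm2} it is not solvable under any two-photon detuning $d_1-d_2\neq0$.

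Such a detuning first becomes possible at $n=2$, where $p^2+q^2=4$. The recursion (\ref{recy}) gives
\[
y_0=2(p,q,2)\T,\qquad y_1=2\big(p(\zeta-d_1),\,q(\zeta-d_2),\,\zeta\big)\T,\qquad 3\zeta=p^2d_1+q^2d_2 .
\]
The coefficients of $s$ in $\ds(s,k')$ and $\ns(s,k')$ are $(1-2k'^2)/6$ and $(1+k'^2)/6$. Hence $F_2=2pq\,[k'^2+(d_1-d_2)(\zeta-d_1-d_2)]$, which vanishes on the hyperbola
\begin{equation}
(d_1-d_2)\big[(q^2-1)d_1+(p^2-1)d_2\big]=3k'^2 .
\label{hyp}
\end{equation}
Each non-zero value of $d_1-d_2$ occurs exactly once on it. Put $g=(q^2-p^2)/2$ and $\mu=2k'^2/(d_1-d_2)$. After division by 4, and with the trace chosen so that $L_{33}=0$, the matrix $L$ has the entries
\begin{equation}
\begin{aligned}
L_{12}&=k\,(g\cn\dn+i\mu\sn),\\
L_{13}&=kq\,\big((\mu-d_1)\cn+i\sn\dn\big),\\
L_{23}&=-p\,\big((\mu-d_2)\dn+ik^2\sn\cn\big),\\
L_{11}&=\tfrac qp\big(1-g+d_1(\mu-d_1)\big)-pqk^2\sn^2,\\
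L_{22}&=-\tfrac pq\big(k^2(1+g)+d_2(\mu-d_2)\big)+pqk^2\sn^2 .
\end{aligned}
\end{equation}

Now choose the point
\[
p=q=\sqrt2,\qquad d_1=2k',\qquad d_2=k'
\]
of (\ref{hyp}). Then $g=0$ and $\mu=d_1$. The eigenvalues of $L$ are $1$ and $\lambda_\pm=\frac12(-1\pm\sqrt{1+8k'^2})$. At $u=0$ the eigenvector with eigenvalue 1 is $(1,0,0)\T$. A system prepared in level (1) therefore follows a single special solution, namely
\begin{equation}
c(u)=e^{-ik'u}\begin{pmatrix}\cn\dn-ik'\sn\\ -k\sn^2\\ -i\sqrt2\,k\sn\cn\end{pmatrix}.
\label{example}
\end{equation}
This can be checked by substitution in (\ref{main}), using $\dn^2=k'^2+k^2\cn^2$. The populations of the levels (1), (2) and (3) are
\[
k'^2+k^2\cn^4,\qquad k^2\sn^4,\qquad 2k^2\sn^2\cn^2 .
\]
At $t=K/\omega$ level (3) is empty and exactly the fraction $k^2$ has moved from level (1) to level (2). Any fraction strictly between 0 and 1 is reached by a choice of the modulus.

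The other two solutions are given by (\ref{sol}) with $\eta=(0,0,1)\T$. Their phases are
\begin{equation}
\phi_\pm(u)=2k'\int_0^u\frac{2k^4\sn^2\cn^2+(1-\lambda_\pm)\dn^2}{\lambda_\pm^2-1+4k^4\sn^2\cn^2}\,{\rm d}u' .
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Discussion}

The case solved in \cite{NO09} is the resonant point of the first member of an infinite hierarchy. The new results are the detuned solutions for all $n\geq2$, the exact condition $F_n=0$, and the converse. The couplings in $h$ generate a copy of so(3). This is a maximal subalgebra of su(3) and contains no non-zero diagonal matrix. For $D\neq0$ the traceless parts of the matrices $ih(u)$ therefore generate su(3), and no constant change of basis leads back to the equations of \cite{BT97,FMP13}. The necessity of an odd index stated there concerns $D=0$ and arbitrary motions of the Euler top, so it does not conflict with the even cases found here.

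We claim no novelty for solvability at $n=1$, $b=0$, $d_1=d_2$. There the two envelopes form a stationary wave of Manakov's equations \cite{M74}, and (\ref{main}) is the associated scattering problem.

Several ingredients are classical. The matrix $L$ is an invariant in the sense of Lewis and Riesenfeld \cite{LR69}, and plays the part of the density matrix in \cite{NO09}. Passing from meromorphic solutions to doubly quasi-periodic ones is Picard's idea \cite{GS98}, and multiplying two of them to get an elliptic function is Hermite's \cite{WW27}. A scalar third-order analogue of Lam\'e's equation is studied in \cite{ChL22}. Two properties of (\ref{main}) make these tools effective. A reflection symmetry reduces the three obstructions at the pole to the single number $F_n$. Hermiticity makes one generator of the monodromy unitary and the other Hermitian, which gives an orthonormal basis of special solutions and also underlies the converse.

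The classification is incomplete in one respect. We do not determine which parameters, if any, are solvable when $n$ has denominator 2, 3, 4 or 5. A similar list of rational exceptions occurs for Lam\'e's equation, where it corresponds to algebraic solutions \cite{MR99,BW04}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Appendix A}

This appendix proves the first assertion of Theorem \ref{thm1} and the Proposition.

The poles of $h$ are simple and lie at $iK'+2K\mathbb Z+2iK'\mathbb Z$. With $Q=\diag(-1,1,1)$ one has
\begin{equation}
h(u+2K)=Qh(u)Q,\qquad h(u+2iK')=Ph(u)P .
\label{per}
\end{equation}
All poles are thus equivalent. It suffices to study $Y(s)=c(iK'+is)$ near $s=0$, where
\begin{equation}
Y'=(D-V(s))Y .
\label{loc}
\end{equation}
We use three standard facts about a simple pole of a linear system \cite[Ch.~4]{CL55}. Formal series solutions converge, also when they contain logarithms. Single-valued solutions are meromorphic. The monodromy $M:Y(s)\mapsto Y(e^{2\pi i}s)$ has the eigenvalues $e^{-2\pi i\rho}$, where $\rho$ runs over the eigenvalues of $R$.

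\begin{lemma}\label{rank}
For all values of the parameters, the rank of $M-\Io$ is $0$ or $2$.
\end{lemma}

\begin{proof}
The matrix $V$ is odd in $s$ and $PV$ is antisymmetric. Hence $(D-V(-s))\T P=P(D-V(s))$. For two solutions $Y,Z$ on the Riemann surface of $\log s$, the expression
\[
\langle Y,Z\rangle=Y(e^{i\pi}s)\T PZ(s)
\]
therefore has derivative zero. It is a non-degenerate bilinear form on the space of solutions. Replacing $s$ by $e^{i\pi}s$ in $\langle Z,Y\rangle$ gives $\langle Z,Y\rangle=\langle Y,MZ\rangle$. So
\[
\langle Y,(M-\Io)Z\rangle=\langle Z,Y\rangle-\langle Y,Z\rangle .
\]
The right-hand side is antisymmetric and thus has even rank.
\end{proof}

The same relation between a monodromy and a non-symmetric bilinear form is familiar from the theory of Frobenius manifolds \cite{D96}.

\paragraph{Necessity.}
If a meromorphic solution of (\ref{loc}) has the leading term $s^{-\rho}\xi$, then $R\xi=\rho\xi$. Every eigenspace of $R$ is a line. For $n\neq0$ this holds because the eigenvalues are distinct, and for $n=0$ because the non-zero antisymmetric matrix $PR$ has rank 2. The dimension of the space of meromorphic solutions is therefore the number of values of $\rho$ that occur.

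If this dimension is 3, then $n$ is a positive integer and some solution starts with $s^{-n}v$. Its coefficients obey (\ref{recy}) for all $j\geq1$. Applying $w\T P$ to the equation with $j=n$ gives $F_n=0$.

\paragraph{Sufficiency.}
Let $n$ be a positive integer and $F_n=0$. Choose $v_-\neq0$ with $Rv_-=-nv_-$. There is a power series solution $Y_-=s^n(v_-+O(s))$, since $R+n+j$ is invertible for $j\geq1$.

Continue the recursions (\ref{recy}, \ref{recz}) beyond $j=n-1$. At the power $s^0$, (\ref{recy}) meets the singular matrix $R$. The range of $R$ is the kernel of $w\T P$, so this step is solvable because $F_n=0$. After that, both recursions meet only one singular matrix, namely $R+n$ at the power $s^n$. Its range is complementary to $v_-$. Adding $\kappa Y_-\log s$ to the series adds $-\kappa v_-$ to the right-hand side of that step, so a suitable $\kappa$ makes the step solvable.

We obtain a basis of solutions, each of which is a meromorphic function plus a multiple of $Y_-\log s$. The range of $M-\Io$ thus lies in $\mathbb CY_-$. By Lemma \ref{rank}, $M=\Io$. All solutions are then meromorphic at every pole, and hence in the plane.

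\paragraph{Proof of the Proposition.}
By induction, $y_j$ is a polynomial of degree at most $j$ in $D$, and $y_j(-D)=(-1)^jy_j(D)$. So $F_n$ has degree at most $n$ and parity $(-1)^n$. For odd $n$ the claim follows from the intermediate value theorem.

Let $r=0$. The part $F_n^0$ of $F_n$ which is homogeneous of degree $n$ is obtained by dropping all $V_m$. It is unchanged when a scalar $\sigma$ is subtracted from $D$. To see this, note that (\ref{recy}) says that $(D-V)y-y'$ has at most a simple pole, and that $F_n$ is $w\T P$ applied to the residue. Replacing $(D,y)$ by $(D-\sigma,e^{-\sigma s}y)$ preserves the residue. Discarding the regular part of $e^{-\sigma s}y$ changes it by a vector in the range of $R$, which $w\T P$ annihilates.

We may therefore use $D=\diag(\delta,0,-d_2)$ with $\delta=d_1-d_2$. Then $F_n^0$ equals $q\delta$ times the first component of $y_{n-1}$. At $\delta=0$ the recursion is solved by $y_j=\xi_j\,(p,q,n-j)\T$, where
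\[
\xi_0=n,\qquad j(2n-j)\,\xi_j=-d_2\,(n-j+1)\,\xi_{j-1}.
\]
For $d_2\neq0$ this gives $\xi_{n-1}\neq0$. Hence $F_n^0$ changes sign across the line $\delta=0$. It follows that $F_n$ has degree $n$ and takes both signs on every large circle. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Appendix B}

This appendix completes the proof of Theorem \ref{thm1}. The two lemmas hold for any index.

Let $U(u)$ be the fundamental matrix of (\ref{main}) with $U(K)=\Io$. The real axis and the line ${\rm Re}\,u=K$ contain no poles. By (\ref{per}) there are constant matrices $A$ and $B$ such that, on these two lines respectively,
\begin{equation}
U(u+2K)=QU(u)A,\qquad U(u+2iK')=PU(u)B .
\label{AB}
\end{equation}

\begin{lemma}\label{herm}
$A$ is unitary, $B$ is Hermitian, and $C=B^{-1}A^{-1}BA$ is conjugate to $M$.
\end{lemma}

\begin{proof}
From $h(\bar u)^\dagger=h(u)$ it follows that $U(\bar u)^\dagger U(u)=\Io$ on both lines. At $u=3K$ this gives $A^\dagger A=\Io$. At $u=K+2iK'$ one has $U(u)=PB$ and $U(\bar u)=PB^{-1}$, so that $B^\dagger=B$.

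The rectangle with corners $K$, $3K$, $3K+2iK'$, $K+2iK'$ encloses one pole. The propagators along its bottom and top sides, taken to the right, are $QA$ and $P(QA)P$. Those along its left and right sides, taken upwards, are $PB$ and $Q(PB)Q$. One circuit gives
\[
(PB)^{-1}(PQAP)^{-1}(QPBQ)(QA)=C .\qedhere
\]
\end{proof}

\begin{lemma}\label{entire}
(i) Let $c$ be an entire solution of (\ref{main}) such that, for constants $\alpha,\beta\neq0$,
\begin{equation}
c(u+2K)=\alpha Qc(u),\qquad c(u+2iK')=\beta Pc(u).
\label{mult}
\end{equation}
Then $c=0$.

(ii) Let $X$ be an entire solution of $iX'=[h,X]$ such that $X(u+2K)=\alpha QX(u)Q$ and $X(u+2iK')=\beta PX(u)P$, with $|\alpha|=|\beta|=1$. Then $X$ is a constant multiple of $\Io$.
\end{lemma}

\begin{proof}
(i) The logarithmic derivative of a non-zero component is elliptic, and each of its poles has a positive residue. It therefore has no poles, and the component is an exponential. The quotient of two non-zero components would be an exponential which is multiplied by $\pm1$ under both periods, and by $-1$ under at least one. It would be bounded and non-constant, which is impossible. So at most one component is non-zero. Since $pq\neq0$, (\ref{main}) then forces $c=0$.

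(ii) $X$ is bounded, hence constant, and so commutes with every $h(u)$. The functions $1,\sn,\cn,\dn$ are linearly independent. Thus $X$ commutes with $E_{13}+E_{31}$ and $E_{23}+E_{32}$. These two matrices generate the full matrix algebra.
\end{proof}

From now on let $n$ be a positive integer and $F_n=0$.

\paragraph{The special solutions.}
The matrix $U$ is meromorphic, (\ref{AB}) holds everywhere, and $AB=BA$. By Lemma \ref{herm}, $A$ and $B$ have a common orthonormal basis of eigenvectors. Applying $U$ gives three solutions $c^{(j)}$ which are orthonormal for real $u$. They satisfy (\ref{mult}) with $|\alpha_j|=1$ and $\beta_j$ real.

By Appendix A, a non-zero solution has order $-n$, $0$ or $n$ at $s=0$. By Lemma \ref{entire}(i), each $c^{(j)}$ therefore has a pole of order exactly $n$, with leading coefficient parallel to $v$. Two solutions with the same $(\alpha,\beta)$ are proportional, because a non-trivial combination of them has no pole.

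Since $\overline{h(-\bar u)}=h(u)$, the function $\overline{c^{(j)}(-\bar u)}$ is again a solution. It has the same $(\alpha_j,\beta_j)$ and the same norm as $c^{(j)}$. After a change of phase the two coincide, so that $c^{(j)}$ is real on the imaginary axis. We can thus write
\[
c^{(j)}(iK'+is)=\kappa_jY_j(s),\qquad Y_j(s)=s^{-n}(v+O(s)),
\]
where $\kappa_j\neq0$ and the Laurent coefficients of $Y_j$ are real.

\paragraph{The invariant.}
Put $\Pi_j(u)=c^{(j)}(u)\,c^{(j)}(\bar u)^\dagger$. These matrices are meromorphic. For real $u$ they are mutually orthogonal projections with sum $\Io$. They solve $i\Pi_j'=[h,\Pi_j]$ and have the same periodicity (\ref{per}) as $h$. For $u=iK'+is$ with $s$ real, (\ref{mult}) gives $c^{(j)}(\bar u)=\beta_j^{-1}\kappa_jPY_j(-s)$. Therefore
\[
\Pi_j=\nu_j\,Y_j(s)Y_j(-s)\T P,\qquad \nu_j=\kappa_j^2/\beta_j\in\mathbb R\setminus\{0\}.
\]
The coefficient of $s^{-2n}$ in $\sum_j\Pi_j=\Io$ shows that $\sum_j\nu_j=0$.

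Choose real numbers $\lambda_j$, not all equal, with $\sum_j\lambda_j\nu_j=0$. They are automatically distinct. For instance, $\lambda_1=\lambda_2$ would give $(\lambda_3-\lambda_1)\nu_3=0$. Define $L=\sum_j\lambda_j\Pi_j$. We show that, suitably scaled, this is the matrix of Section 2.

The solutions $Y_j-Y_1$ have no term $s^{-n}$, so they are regular at $s=0$. The same holds for $Z=\sum_j\lambda_j\nu_j(Y_j-Y_1)$. Using $\sum_j\lambda_j\nu_j=0$ one finds
\[
L=\big[Y_1(s)Z(-s)\T+Z(s)Y_1(-s)\T\big]P+O(1).
\]
Since $RZ(0)=0$, one has $Z(0)=\tau w$ with $\tau$ real. If $\tau$ were zero, then $Z=O(s^n)$ and $L$ would be entire. By Lemma \ref{entire}(ii) it would be scalar, which it is not. So the $\lambda_j$ can be rescaled to make $\tau=1$. The recursions then give $Y_1=y+O(1)$ and $Z=z+O(s^n)$. Hence the principal part of $L$ is (\ref{N}).

By (\ref{shift}), each of $ik\sn$, $-k\cn$ and $-\dn$ has the principal part $1/s$. The operator $(-i\,{\rm d}/{\rm d}u)^l/l!=(-{\rm d}/{\rm d}s)^l/l!$ turns this into $s^{-l-1}$. The two sides of each equation in (\ref{Loff}) thus have the same principal part. They also acquire the same signs under the two periods, and at least one of these signs is negative. Their difference is bounded and entire, hence constant, hence zero.

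The equations (\ref{Ldiag}) are the $(1,3)$ and $(2,3)$ entries of $iL'=[h,L]$. The trace is adjusted by adding a common constant to the $\lambda_j$. Each diagonal entry has the periods $2K,2iK'$ and at most one pole per cell, of order at most $n$. It is therefore a combination of $1$ and the derivatives of $\sn^2$ of orders $0,\dots,n-2$. So all entries of $L$ are polynomials of degree at most $n$ in $\sn,\cn,\dn$.

\paragraph{The phases.}
For real $u$ put $\chi=\eta^\dagger c^{(j)}$. Then $\Pi_j\eta=\bar\chi\,c^{(j)}$ and $\eta^\dagger\Pi_j\eta=|\chi|^2$. From (\ref{main}),
\[
i\frac{\chi'}{\chi}=\frac{\eta^\dagger h\Pi_j\eta}{\eta^\dagger\Pi_j\eta}.
\]
Write $\chi=|\chi|e^{-i\phi_j}$ and take the real part. This gives (\ref{sol}), up to a constant phase. The vectors $\eta$ for which $\chi$ has a real zero are the combinations of the other two special solutions at some real $u$. They form a smooth image of $\mathbb R\times\mathbb C^2$, which has measure zero in $\mathbb C^3$. \qed

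%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Appendix C}

The proof of Theorem \ref{thm2} uses three known results.
\begin{itemize}
\item[(a)] For a system with regular singular points on a compact Riemann surface, the differential Galois group is the Zariski closure of the monodromy group (Schlesinger's theorem, see \cite{MR99,PS03}).
\item[(b)] If a linear system has a non-zero Liouvillian solution, then the elements of the identity component of its Galois group have a common eigenvector \cite[Sec.~1.5]{PS03}.
\item[(c)] Consider a finite irreducible subgroup of ${\rm PGL}_3(\mathbb C)$ which does not permute three independent lines. It is isomorphic to one of the alternating groups ${\cal A}_5$ and ${\cal A}_6$, to ${\rm PSL}_2(\mathbb F_7)$, or to a subgroup of the Hessian group $\mathbb F_3^2\rtimes{\rm SL}_2(\mathbb F_3)$ \cite{B17}.
\end{itemize}

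Let $\Gamma$ be the group generated by $A$ and $B$, let $G$ be its Zariski closure, and let $G^0$ be the identity component of $G$. Consider a path from $K$ to $K+2jK+2ilK'$ which avoids the poles. Its propagator is $Q^jP^l\gamma$, where $\gamma\in\Gamma$ represents the class of the path on the punctured torus with periods $2K,2iK'$. Closed paths in the plane give elements of the commutator subgroup of $\Gamma$.

Paths with $j$ and $l$ even give the monodromy group of (\ref{main}) on the torus with periods $4K,4iK'$, on which $h$ is single-valued. This group has finite index in $\Gamma$. By (a), $G^0$ is the identity component of the Galois group. By (b), the hypothesis of the theorem implies that $G^0$ leaves a line invariant.

By Lemma \ref{herm}, $\Gamma$ is stable under $X\mapsto X^\dagger$. This map is a homeomorphism for the Zariski topology, so $G$ and $G^0$ are stable as well. For each of the three groups, the orthogonal complement of an invariant subspace is therefore invariant. Recall also that $C$ has the eigenvalues $1$ and $e^{\pm2\pi in}$.

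\paragraph{Integer index.}
Suppose that $n=0$, or that $n$ is a positive integer with $F_n\neq0$. Then $C$ is unipotent, and $C\neq\Io$ by Appendix A. By Lemma \ref{rank} it consists of a single Jordan block. So does each of its positive powers, and one of these lies in $G^0$. But $G^0$ preserves a line and a complementary plane, which a single Jordan block cannot do. This case is therefore excluded.

\paragraph{Non-integer index.}
We first show that $\Gamma$ is irreducible. Otherwise it preserves a line. The corresponding solution is fixed by all commutators. It is therefore single-valued and meromorphic, and it satisfies (\ref{mult}). The only integer eigenvalue of $R$ is $0$, so this solution is entire. That contradicts Lemma \ref{entire}(i).

The joint eigenspaces of the normal subgroup $G^0$ are permuted by $\Gamma$, and there is at least one of them. By irreducibility they span $\mathbb C^3$ and are permuted transitively. So either there are three of them, or $G^0$ consists of scalars. Consequently $\Gamma$ permutes three independent lines transitively, or else its image in ${\rm PGL}_3(\mathbb C)$ is one of the finite groups in (c). This leaves three cases.

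\emph{1. Three lines are permuted, and the permutations induced by $A$ and $B$ do not commute.} Then $C$ induces a 3-cycle, so $C^3$ is scalar. Hence $3n\in\mathbb Z$.

\emph{2. Three lines are permuted, and the two permutations commute.} They then generate the cyclic group of order 3. Let $X_0$ act on the three lines by the three cube roots of unity. Conjugation by $A$ or $B$ multiplies $X_0$ by a cube root of unity. So $X=UX_0U^{-1}$ is a meromorphic solution of $iX'=[h,X]$ with the periodicity required in Lemma \ref{entire}(ii). It is not scalar, so it has a pole at $s=0$. The order of this pole is an eigenvalue of $X\mapsto[R,X]$. These eigenvalues are $0,\pm n,\pm2n$. Hence $2n\in\mathbb Z$.

\emph{3. The projective image of $\Gamma$ is listed in (c).} Let $m$ be the order of $C$ in this image. Then $mn\in\mathbb Z$, so $m>1$. Some power of the Hermitian matrix $B$ is scalar, and therefore $B^2$ is scalar. In the projective image, $C=B^{-1}\cdot A^{-1}BA$ is thus a product of two involutions. In particular it is conjugate to its inverse.

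In ${\cal A}_5$ and ${\cal A}_6$ no element has order above 5. In ${\rm PSL}_2(\mathbb F_7)$ the only larger order is 7, and elements of order 7 are not conjugate to their inverses. In the Hessian group every involution maps to $-1$ in ${\rm SL}_2(\mathbb F_3)$, so a product of two involutions lies in $\mathbb F_3^2$ and $m=3$. Hence $m\leq5$.

In each of the three cases $n$ is a rational number with reduced denominator 2, 3, 4 or 5. \qed

\end{document}
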